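\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\uC}{\underline{\mathbb C}}
\newcommand{\G}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Maps}{Maps}

\begin{document}
\title[Horrocks' construction and topological addition]{A direct comparison of Horrocks' construction with topological Horrocks addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opie defined an addition of rank $2$ complex vector bundles on $\CP^3$ with a given first Chern class, and proved that it extends a construction of Horrocks. Her proof compares complete invariants. We give a short proof that uses no invariants and no classification of bundles. Both sums of $V$ and $W$ are obtained by the same linear algebra from a nowhere zero section of $V^*\oplus W^*$, and any two such sections are homotopic.

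The argument gives a formula for the topological sum of every pair of bundles, on any finite complex of dimension at most $6$ with vanishing first Betti number. We also include an elementary construction of the group laws, both in rank $2$ and for rank $3$ bundles on $\CP^5$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Most operations on vector bundles change the rank. An exception is a construction of Horrocks \cite{Hor}. From two rank $2$ algebraic bundles $V$ and $W$ on $\CP^3$ with the same determinant, together with suitable sections of their duals, it produces a third rank $2$ bundle $V+_HW$. Atiyah and Rees \cite{AR} used it to show that every rank $2$ topological bundle on $\CP^3$ has an algebraic structure.

Horrocks' sum is only partially defined. In \cite{Op}, Opie uses classifying spaces to define a sum of arbitrary topological bundles with the same determinant.

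\begin{prop}[Opie]\label{prop:rank2}
For $a\in\Z$, let $\G_a$ be the set of isomorphism classes of rank $2$ topological bundles on $\CP^3$ with $c_1=a$. The operation $+_a$ of Example~\ref{ex:rank2} makes $\G_a$ an abelian group. Its zero is $\cO(a)\oplus\uC$, and $c_2\colon\G_a\to H^4(\CP^3;\Z)$ is additive.
\end{prop}

The main theorem of \cite{Op} identifies the two sums.

\begin{thm}[Opie]\label{thm:main}
Let $V$ and $W$ be rank $2$ algebraic bundles on $\CP^3$ with $c_1(V)=c_1(W)=a$. Whenever $V+_HW$ is defined, its underlying topological bundle is isomorphic to $V+_aW$.
\end{thm}

The proof in \cite{Op} rests on the Atiyah--Rees classification of rank $2$ bundles on $\CP^3$ by $c_1$, $c_2$ and the invariant $\alpha\in\Z/2$. It takes the value of $\alpha(V+_HW)$ from \cite{AR}. It then computes $\alpha(V+_aW)$ by means of an auxiliary family of group laws, a second formula from \cite{AR}, and a case distinction on $a$ modulo $8$. Opie asks whether there is an explicit comparison at the level of bundles \cite[\S3.3]{Op}.

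We give such a comparison, and it replaces all of these steps. The operation $+_a$ makes sense over any base $B$ as in the next theorem, with $a\in H^2(B;\Z)$.

\begin{thm}\label{thm:formula}
Let $B$ be a finite CW complex with $\dim B\le 6$ and $H^1(B;\Z)=0$. Let $L$ be a line bundle on $B$ with $c_1(L)=a$, and let $V_1,V_2$ be rank $2$ bundles with isomorphisms $\det V_i\cong L$. There exist continuous bundle maps $t_i\colon V_i\to\uC$ with no common zero. For any such maps, with Koszul maps $k_i\colon L\to V_i$, the sum $V_1+_aV_2$ is isomorphic to the cohomology bundle of
\[
L\xrightarrow{\ (k_1,\,-k_2)\ }V_1\oplus V_2\xrightarrow{\ t_1-t_2\ }\uC .
\]
\end{thm}

For regular algebraic sections $t_i$, this cohomology bundle is Horrocks' sum. So Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:formula}.

The construction of the group law also yields the rank $3$ theorem of \cite{Op}.

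\begin{thm}[Opie]\label{thm:rank3}
Let $V_0$ be a rank $2$ bundle on $\CP^5$, and let $\G_{V_0}$ be the set of isomorphism classes of rank $3$ bundles on $\CP^5$ whose classes $c_1$ and $c_2$ are those of $V_0$. The operation defined in Section~\ref{sec:rank3} makes $\G_{V_0}$ an abelian group. Its zero is $V_0\oplus\uC$, and $c_3\colon\G_{V_0}\to H^6(\CP^5;\Z)$ is additive.
\end{thm}

\subsection{Methods}

The topological sum is pulled back from a bundle on the space
\[
P=BU(2)\cup_{BU(1)}BU(2),
\]
namely the bundle classified by the fold map $P\to BU(2)$. We observe that this bundle is itself a Horrocks sum, formed on $P$ from continuous sections (Lemma~\ref{lem:universal}). Hence every topological sum is a Horrocks sum for \emph{some} continuous choice of $(t_1,t_2)$. The choice does not matter, because $(t_1,t_2)$ is a nowhere zero section of a rank $4$ bundle and $S^7$ is $6$-connected (Lemma~\ref{lem:independent}). These two lemmas are the whole comparison, and to our knowledge this argument is new.

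The other ingredients are known. Adding maps by lifting to a wedge and folding goes back to Borsuk and Spanier \cite{Bor,Spa}; see also Asok--Fasel \cite[\S1.2]{AF}. The relative version used here, and its application to vector bundles, are taken from \cite{Op}. Opie obtains the group axioms from a fiberwise infinite loop structure. None of the statements above involves that finer structure, and we neither use it nor reprove it. We check the axioms by the classical argument instead. The three-term complex in Theorem~\ref{thm:formula} is a monad of a kind familiar in algebraic geometry. Up to twist and signs it appears, for example, in Tikhomirov--Tikhomirov--Vasiliev \cite[\S3]{TTV}.

\subsection{Paper outline}

Section~\ref{sec:setup} defines the addition and proves Proposition~\ref{prop:rank2}. Section~\ref{sec:compare} proves Theorems~\ref{thm:formula} and~\ref{thm:main}. From Section~\ref{sec:setup} it needs only the definition of the sum, not the group axioms. Section~\ref{sec:rank3} proves Theorem~\ref{thm:rank3}. No result of \cite{AR} or \cite{Op} is used in any proof.

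\subsection{Conventions}
\begin{itemize}
\item Bundles are complex and topological unless called algebraic, and $\uC$ is the trivial line bundle. A zero of a bundle map is a point of the base over which it vanishes.
\item A map is $k$-connected if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.
\item By \emph{obstruction theory} we mean the following facts about a CW complex $B$ of dimension at most $d$. A fibration over $B$ with $d$-connected fibers has a section, unique up to homotopy through sections. More generally, a map of fibrations over $B$ that is $(d+1)$-connected on fibers induces a bijection on homotopy classes of sections.
\item Given maps $Z\to Y$ and $c\colon B\to Y$, the set $[B,Z]_c$ consists of homotopy classes of maps $B\to Z$ equipped with a homotopy from $B\to Z\to Y$ to $c$. Equivalently, replace $Z\to Y$ by a fibration, pull it back along $c$, and take homotopy classes of sections.
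\item Section numbers in \cite{Op} refer to the arXiv version.
\end{itemize}

\section{Background and set-up}\label{sec:setup}

We first define the addition for a general map with a section, and then specialize to the determinant map of $BU(2)$.

\subsection{Addition by folding}

Let $X$ be a CW complex, $Y\subset X$ a connected subcomplex, and $f\colon X\to Y$ a retraction. Any map to a connected space with a section can be put in this form up to weak equivalence. Assume that the homotopy fiber $F$ of $f$ is $(n-1)$-connected, where $n\ge2$.

Let $P_r$ be the union of $r$ copies of $X$ along $Y$, and put $P=P_2$. Define maps
\[
p_1,\dots,p_r,\nabla\colon P_r\to X,\qquad q\colon P_r\to Y
\]
as follows. The projection $p_i$ is the identity on the $i$-th copy and $f$ on the others. The fold map $\nabla$ is the identity on every copy, and $q$ is $f$ on every copy. Thus $fp_i=f\nabla=q$.

\begin{prop}\label{prop:group}
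Let $B$ be a finite CW complex with $\dim B\le 2n-2$. Fix $c\colon B\to Y$ and put $G=[B,X]_c$.
\begin{enumerate}
\item[(i)] For $x,y\in G$ there is a unique $h\in[B,P]_c$ with $p_1h=x$ and $p_2h=y$.
\item[(ii)] The rule $x+y:=\nabla h$ makes $G$ an abelian group, whose zero is $c\colon B\to Y\subset X$.
\item[(iii)] If $u\in H^*(X;\Z)$ restricts to zero on $Y$, then $x\mapsto x^*u$ is additive.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The homotopy fiber of $q$ is the union of $r$ copies of $F$ along the contractible space of based paths in $Y$. This subspace is included in $F$ by a closed cofibration, since closed cofibrations are preserved by pullback along Hurewicz fibrations \cite[Theorem 12]{Str}. So the fiber is equivalent to $F\vee\dots\vee F$, with $p_i$ and $\nabla$ inducing the projections and the fold map. Up to homotopy, the product $F^r$ is built from this wedge by attaching cells of dimension at least $2n$. The inclusion of the wedge is therefore $(2n-1)$-connected, and obstruction theory gives a bijection
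\begin{equation}\label{eq:bijection}
(p_1,\dots,p_r)\colon[B,P_r]_c\xrightarrow{\ \cong\ }G^r .
\end{equation}

(ii) Exchanging the two copies of $X$ shows that $x+y=y+x$. Mapping $B$ by $x$ into the first copy shows that $x+0=x$.

For associativity, use \eqref{eq:bijection} to choose $h\in[B,P_3]_c$ with projections $x,y,z$. Applying $f$ to the third copy gives an element of $[B,P]_c$ with projections $x$ and $y$. Hence folding the first two copies together gives an element of $[B,P]_c$ with projections $x+y$ and $z$. It follows that $(x+y)+z=\nabla h$. In the same way, $x+(y+z)=\nabla h$.

For inverses, consider the map $(p_1,\nabla)\colon F\vee F\to F\times F$. The composite
\[
\pi_iF\oplus\pi_iF\longrightarrow\pi_i(F\vee F)\xrightarrow{(p_1,\nabla)}\pi_iF\oplus\pi_iF
\]
is the isomorphism $(\xi,\eta)\mapsto(\xi,\xi+\eta)$. Its first arrow is an isomorphism for $i\le 2n-2$, by the connectivity found in (i). So $(p_1,\nabla)$ is also $(2n-1)$-connected. By obstruction theory, for each $x$ there is $h\in[B,P]_c$ with $p_1h=x$ and $\nabla h=0$. Then $p_2h$ is an inverse of $x$.

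(iii) The classes $\nabla^*u$ and $p_1^*u+p_2^*u$ both restrict to $u$ on each copy of $X$. Since $Y$ is a retract of $X$, the Mayer--Vietoris sequence shows that $H^*(P)\to H^*(X)\oplus H^*(X)$ is injective. The two classes are therefore equal, and we pull them back along $h$.
\end{proof}

\begin{rmk}
This is the operation of \cite[\S1.1]{Op}. There one inverts $(p_1,p_2)\colon P\to X\times_YX$ after $(2n-2)$-truncation and composes with the truncation of $\nabla$. Truncating does not change the homotopy classes of maps out of $B$. So that composite sends the pair $(p_1h,p_2h)$ to $\nabla h$.
\end{rmk}

\subsection{The group of rank $2$ bundles}

We use a concrete model of the map $\det\colon BU(2)\to BU(1)$ and of its section, which adds a trivial line bundle.

\begin{example}\label{ex:rank2}
Let $X$ be the Grassmannian of $2$-planes in $\C^\infty\oplus\C$, with tautological bundle $\gamma$. Let $Y=\CP^\infty$, with tautological bundle $\lambda$. Embed $Y$ in $X$ as a Schubert subcomplex by $\ell\mapsto\ell\oplus\C$. Then $\gamma|_Y=\lambda\oplus\uC$, and we identify
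\begin{equation}\label{eq:standard}
\det\gamma|_Y\cong\lambda,\qquad (l,0)\wedge(0,1)\mapsto l .
\end{equation}
Since $\C^\infty\setminus0$ is contractible, the resulting fiberwise injection $\det\gamma|_Y\to\C^\infty$ extends over $X$. This gives a retraction $f\colon X\to Y$ and an isomorphism
\[
\varphi\colon\det\gamma\xrightarrow{\ \cong\ }f^*\lambda
\]
that restricts to \eqref{eq:standard} over $Y$. The homotopy fiber of $f$ is $BSU(2)$, so we may take $n=4$.

Let $B$, $L$ and $a$ be as in Theorem~\ref{thm:formula}, and let $c\colon B\to Y$ classify $L$. We have $\pi_1(\Maps(B,Y),c)=H^1(B;\Z)=0$. Hence $[B,X]_c$ is the set of isomorphism classes of rank $2$ bundles on $B$ with $c_1=a$. We write $+_a$ for its addition. Explicitly, there is a map $h\colon B\to P$ such that
\begin{equation}\label{eq:definition}
h^*p_1^*\gamma\cong V_1,\qquad h^*p_2^*\gamma\cong V_2,\qquad V_1+_aV_2=h^*\nabla^*\gamma .
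\end{equation}
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:rank2}]
Apply Proposition~\ref{prop:group} to this example, with $B=\CP^3$. The zero is $c^*(\lambda\oplus\uC)=\cO(a)\oplus\uC$, and $c_2(\gamma)$ restricts to $c_2(\lambda\oplus\uC)=0$ on $Y$.
\end{proof}

\section{Comparing the two additions}\label{sec:compare}

We write Horrocks' construction in a form that makes sense on any space, and then carry it out on $P$.

\subsection{Horrocks' construction with continuous sections}

\begin{defn}\label{defn:datum}
A \emph{Horrocks datum} $D$ on a space consists of a line bundle $L$ and, for $i=1,2$,
\begin{itemize}
\item a rank $2$ bundle $V_i$ with an isomorphism $\varphi_i\colon\det V_i\to L$, and
\item a bundle map $t_i\colon V_i\to\uC$,
\end{itemize}
such that $t_1$ and $t_2$ have no common zero. The \emph{Koszul map} $k_i\colon L\to V_i$ is defined by
\[
k_i\bigl(\varphi_i(v\wedge w)\bigr)=t_i(w)\,v-t_i(v)\,w .
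\]
We have $t_ik_i=0$, and $k_i$ has the same zeros as $t_i$. So
\begin{equation}\label{eq:monad}
L\xrightarrow{\ (k_1,\,-k_2)\ }V_1\oplus V_2\xrightarrow{\ t_1-t_2\ }\uC
\end{equation}
is a complex whose first map is injective, and whose second map is surjective, on every fiber. Its cohomology
\[
M(D):=\ker(t_1-t_2)\big/\im(k_1,-k_2)
\]
is a rank $2$ bundle, and its formation commutes with pullback.
\end{defn}

\begin{const}[Horrocks {\cite{Hor}}; see {\cite[\S3.1]{Op}}]\label{const:horrocks}
Suppose that $D$ is an algebraic datum on $\CP^3$ and that each $t_i$ is a regular section of $V_i^*$, with zero scheme $Z_i$. There are exact Koszul sequences
\[
0\to L\xrightarrow{k_i}V_i\xrightarrow{t_i}\cO\to\cO_{Z_i}\to0 .
\]
Take their direct sum, pull back along the diagonal $\cO\to\cO\oplus\cO$, and push out along the sum map $L\oplus L\to L$. The sheaf that replaces $V_1\oplus V_2$ is $V_1+_HV_2$.
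\end{const}

The pullback in this construction is $\ker(t_1-t_2)$. The sum map $L\oplus L\to L$ is surjective, and its kernel is the antidiagonal. Pushing out along it therefore divides by $\im(k_1,-k_2)$. Both maps in \eqref{eq:monad} have constant rank, so the kernel and the quotient may be formed on the underlying topological bundles. Thus
\begin{equation}\label{eq:horrocks}
V_1+_HV_2\cong M(D).
\end{equation}

\begin{lem}\label{lem:independent}
Let $B$, $L$, $V_1$ and $V_2$ be as in Theorem~\ref{thm:formula}. There is a Horrocks datum $D$ with these underlying bundles, and the isomorphism class of $M(D)$ does not depend on the choice of the $\varphi_i$ and $t_i$.
\end{lem}

\begin{proof}
The pair $(t_1,t_2)$ is a nowhere zero section of $V_1^*\oplus V_2^*$, that is, a section of a bundle with fiber $\C^4\setminus0\simeq S^7$. This fiber is $6$-connected, so such a section exists and is unique up to homotopy. Two choices of $\varphi_i$ differ by a map $B\to\C^\times$, which is null-homotopic because $H^1(B;\Z)=0$. Any two data are therefore the ends of a datum on $B\times[0,1]$. Applying $M$ gives a bundle on $B\times[0,1]$, and its two ends are isomorphic.
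\end{proof}

\subsection{Proof of Theorems~\ref{thm:formula} and~\ref{thm:main}}

Keep the notation of Example~\ref{ex:rank2}. Let $t\colon\gamma\to\uC$ be the restriction of the projection $\C^\infty\oplus\C\to\C$, and let $k\colon f^*\lambda\to\gamma$ be the Koszul map of $t$ and $\varphi$. Over $Y$, where $\gamma=\lambda\oplus\uC$, these maps are
\begin{equation}\label{eq:onY}
t(l,z)=z,\qquad k(l)=(l,0).
\end{equation}
On $P=X\cup_YX$, put
\[
L=q^*\lambda,\qquad (V_i,\varphi_i,t_i)=p_i^*(\gamma,\varphi,t)\quad(i=1,2).
\]
Every point of $P$ is sent into $Y$ by $p_1$ or by $p_2$, and $t$ has no zero on $Y$. So this is a Horrocks datum, which we call $D_P$.

\begin{lem}\label{lem:universal}
There is an isomorphism $\nabla^*\gamma\cong M(D_P)$.
\end{lem}

\begin{proof}
On the first copy of $X$ we have $p_1=\mathrm{id}$ and $p_2=f$. So $V_1=\gamma$ and $V_2=L\oplus\uC$, with $t_2$ and $k_2$ given by \eqref{eq:onY}. There, $M(D_P)$ consists of the pairs $\bigl(v,(l,t(v))\bigr)$ modulo the pairs $\bigl(k(l),(-l,0)\bigr)$. Each class has exactly one representative with $l=0$. Hence
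\[
v\longmapsto\bigl[\,v,\ (0,t(v))\,\bigr]
\]
is an isomorphism $\gamma\to M(D_P)$ over the first copy. In the same way,
\[
v\longmapsto\bigl[\,(0,t(v)),\ v\,\bigr]
\]
is an isomorphism over the second copy. Over $Y$, write $v=(l,z)$. The two representatives differ by
\[
\bigl((l,z),(0,z)\bigr)-\bigl((0,z),(l,z)\bigr)=\bigl((l,0),(-l,0)\bigr)=\bigl(k_1(l),-k_2(l)\bigr),
\]
which is zero in $M(D_P)$. So the two isomorphisms agree over $Y$, and they glue to an isomorphism over $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The maps $t_i$ exist by Lemma~\ref{lem:independent}. Let $D$ be the datum determined by any choice of them, and take $h\colon B\to P$ as in \eqref{eq:definition}. The underlying bundles of $h^*D_P$ are isomorphic to $L$, $V_1$ and $V_2$. By Lemmas~\ref{lem:universal} and~\ref{lem:independent},
\[
V_1+_aV_2=h^*\nabla^*\gamma\cong h^*M(D_P)=M(h^*D_P)\cong M(D).\qedhere
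\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be the algebraic datum used to form $V+_HW$. Equation~\eqref{eq:horrocks} and Theorem~\ref{thm:formula}, with $B=\CP^3$, give $V+_HW\cong M(D)\cong V+_aW$.
\end{proof}

\begin{rmk}
The proof uses only that $\CP^3$ is a finite $6$-dimensional complex with $H^1=0$. So Theorem~\ref{thm:main} holds on every compact complex threefold with first Betti number zero.
\end{rmk}

\section{The group of rank $3$ bundles on $\CP^5$}\label{sec:rank3}

Proposition~\ref{prop:group} applies equally to the diagram that Opie uses in rank $3$ \cite[\S2.2]{Op}. Put $K=K(\Z,2)\times K(\Z,4)$ and $Y=BU(2)$. Let $X$ be the homotopy pullback of
\[
BU(2)\xrightarrow{(c_1,c_2)}K\xleftarrow{(c_1,c_2)}BU(3).
\]
The projection $f\colon X\to Y$ has a section, induced by the identity of $BU(2)$ and the bundle $\gamma\oplus\uC$. We replace this section by the inclusion of a subcomplex and $f$ by a retraction. The operation on $\G_{V_0}$ is the addition on $[\CP^5,X]_c$, where $c\colon\CP^5\to Y$ classifies $V_0$.

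\begin{proof}[Proof of Theorem~\ref{thm:rank3}]
The groups $\pi_iBU(3)$ for $1\le i\le5$ are $0,\Z,0,\Z,0$, and the classes $c_1$ and $c_2$ take the value $\pm1$ on generators of $\pi_2$ and $\pi_4$. Also $\pi_6K=0$. So the homotopy fiber of $BU(3)\to K$, which is also that of $f$, is $5$-connected. Proposition~\ref{prop:group} applies with $n=6$, since $\CP^5$ has dimension $10=2n-2$.

Lifting $c$ to $X$ is the same as lifting $(c_1(V_0),c_2(V_0))\colon\CP^5\to K$ to $BU(3)$. Every component of $\Maps(\CP^5,K)$ has fundamental group $H^1(\CP^5;\Z)\oplus H^3(\CP^5;\Z)=0$. Hence $[\CP^5,X]_c=\G_{V_0}$, and this is an abelian group with zero $V_0\oplus\uC$. Finally, the pullback of $c_3$ to $X$ restricts to $c_3(\gamma\oplus\uC)=0$ on $Y$. So $c_3$ is additive by Proposition~\ref{prop:group}(iii).
\end{proof}

\end{document}
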